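\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathcal B}
\renewcommand{\H}{\mathcal H}
\renewcommand{\d}{\,\mathrm d}

\begin{document}

\title[Kolmogorov Width Decay by Averaging]{Kolmogorov Width Decay by Averaging: Short Proofs of Poor Approximation for Neural Networks and Kernel Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the separation theorem of E and Wojtowytsch and of its two applications: function spaces with a uniform Monte-Carlo estimate approximate Lipschitz functions slowly, and reproducing kernel Hilbert spaces approximate two-layer networks slowly. Each part reduces to one averaging argument, and no optimal transport, mollification or spectral theory is needed. The target functions we obtain are hard to approximate at all large scales, rather than along a sequence of scales.
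\end{abstract}

\maketitle

\section{Introduction}

Two-layer neural networks approximate a large class of functions at a rate which does not depend on the dimension, whereas linear methods cannot do so for the same class \cite{Barron}. E and Wojtowytsch \cite{EW} studied such comparisons when the approximant is constrained in norm. For approximation in $L^2([0,1]^d)$ by functions of norm at most $t$, they proved the following.

\begin{enumerate}
\item If the approximating space obeys a uniform Monte-Carlo estimate, then for some Lipschitz function the error is not $O(t^{-\gamma})$ for any $\gamma>\frac2{d-2}$.
\item If the approximating space belongs to a random feature or neural tangent kernel of two-layer ReLU networks, then for some Barron function the error is not $O(t^{-\gamma})$ for any $\gamma>\frac4{d-7}$.
\end{enumerate}

Both statements come from an abstract separation theorem \cite[Lemmas 2.1 and 2.3]{EW}. This article gives simpler proofs of that theorem and of both statements. The formulation of the abstract theorem is that of \cite{EW}, as is the inequality \eqref{eq basic} below. The three substantial steps are replaced.

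The hard target is built in \cite{EW} by a gliding hump on super-exponentially separated scales. We take a random series and apply a union bound. For (1), \cite{EW} averages an empirical measure over small balls on a torus, estimates the overlaps of the balls, and bounds a Wasserstein distance. We color half of the cells of a grid and test against the resulting $\pm1$-valued function. For (2), \cite{EW} combines a spectral theorem, eigenvalue asymptotics for spherical harmonics and a lower bound from \cite{Barron}. We use Plancherel's theorem.

The shorter proofs also give more. Upper limits become limits, which answers the third open problem of \cite{EW}. Statement (1) holds even in $L^1$, and statement (2) holds for every bounded kernel with the smaller exponent $\frac3{d-3}$. See Corollaries \ref{corollary lipschitz} and \ref{corollary kernel}.

The closest later work is that of Na and Yang \cite{NY}, who extend (1) to $C^r$-functions and relax a hypothesis of the abstract theorem while keeping the constructions of \cite{EW}. Jiao, Wang and Yang \cite{JWY} derive width estimates in the uniform norm from signed bumps on a grid and from Rademacher complexity. Wu and Long \cite{WL} and Siegel and Xu \cite{SX} prove sharp lower bounds for the linear approximation of Barron functions, by spherical harmonics and by nearly orthogonal ridge functions respectively. We indicate the ideas taken from earlier work where they occur. None of these results is used in the proofs.

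Section \ref{section abstract} contains the abstract theorem. Statements (1) and (2) are proved in Sections \ref{section lipschitz} and \ref{section kernel}, and Section \ref{section discussion} collects some comments. Appendix \ref{appendix} recalls the function spaces.

\subsection{Notation}

We write $Q=[0,1]^d$ and $B^X$ for the closed unit ball of a normed space $X$. If $X$ and $Y$ embed continuously into $Z$, we set
\[
e(y,t)=\inf_{\|x\|_X\le t}\|y-x\|_Z,\qquad \rho(t)=\sup_{y\in B^Y}e(y,t).
\]
Embeddings need not be injective. Functions on $Q$ are extended by zero when we take the Fourier transform $\hat f(\xi)=\int f(x)\,e^{-2\pi i\,\xi^Tx}\d x$.

\section{The Abstract Separation}\label{section abstract}

Let $X,Y,Z,W$ be normed spaces such that $X,Y\hookrightarrow Z$ and $Y$ is complete. Throughout this section, $T_n:Z\to W$ are linear maps which satisfy
\begin{equation}\label{eq hypothesis}
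\|T_n\|_{L(X,W)}\le C_X\,n^{-\alpha},\qquad \|T_n\|_{L(Y,W)}\ge c_Y\,n^{-\beta},\qquad \|T_n\|_{L(Z,W)}\le C_Z
\end{equation}
for all $n\in\N$, with positive constants $C_X,c_Y,C_Z$ and $0\le\beta<\alpha$. In \cite{EW}, $T_n$ is written as $A_n-A$. Put $\theta=\frac{\beta}{\alpha-\beta}$. From $T_ny=T_n(y-x)+T_nx$ we get
\begin{equation}\label{eq basic}
C_Z\,e(y,t)\ \ge\ \|T_ny\|_W-C_X\,t\,n^{-\alpha}\qquad\text{for all }y\in Z,\ t>0,\ n\in\N.
\end{equation}

\subsection{The Width Estimate}

This part is the computation of \cite[Lemma 2.1]{EW}, which we include for completeness.

\begin{lemma}\label{lemma width}
Let $c=(c_Y/2)^{1+\theta}\,C_Z^{-1}C_X^{-\theta}$. Then $\rho(t)\ge2^{-\beta}c\,t^{-\theta}$ for $t\ge\frac{c_Y}{2C_X}$, and $\liminf_{t\to\infty}t^\theta\rho(t)\ge c$.
\end{lemma}

\begin{proof}
Define $\nu\ge1$ by $C_Xt=\frac{c_Y}2\nu^{\alpha-\beta}$ and take $n=\lceil\nu\rceil$. The supremum of \eqref{eq basic} over $B^Y$ gives
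\[
\rho(t)\ge\frac{c_Y}{2C_Z}\,n^{-\beta}=\Big(\frac\nu n\Big)^\beta c\,t^{-\theta}.
\]
The ratio $\nu/n$ is at least $\frac12$ and tends to $1$ as $t\to\infty$.
\end{proof}

\subsection{One Target for All Scales}

We need a single vector on which a whole sequence of operators is large. The next lemma is a weak form of Ball's plank theorem \cite{Ball}; see \cite{MV} for its use with sequences of operators. At this level of precision, a union bound proves it.

\begin{lemma}\label{lemma plank}
For any $S_1,S_2,\ldots\in L(Y,W)$ there exists $y\in B^Y$ such that
\[
\|S_ky\|\ge\frac{\|S_k\|}{16\,k^4}\qquad\text{for all }k\in\N.
\]
\end{lemma}

\begin{proof}
Pick $y_k\in B^Y$ with $\|S_ky_k\|\ge\frac12\|S_k\|$. Let $a_k=\frac1{2k^2}$, so that $\sum_ka_k<1$, and set
\[
y=\sum_{k=1}^\infty a_k\,u_k\,y_k\ \in B^Y,
\]
where the $u_k$ are independent and uniform in $[0,1]$. Call $k$ \emph{bad} if $\|S_ky\|<\frac12a_k^2\,\|S_ky_k\|$. Fix all variables except $u_k$. If two values $u,u'$ of $u_k$ both make $k$ bad, then by the triangle inequality
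\[
a_k\,|u-u'|\,\|S_ky_k\|<a_k^2\,\|S_ky_k\|,
\]
so $|u-u'|<a_k$. Hence $k$ is bad with probability at most $a_k$, and with positive probability no $k$ is bad.
\end{proof}

\begin{lemma}\label{lemma point}
There exists $y\in B^Y$ such that $\lim_{t\to\infty}t^\gamma\,e(y,t)=\infty$ for every $\gamma>\theta$.
\end{lemma}

\begin{proof}
Let $y$ be given by Lemma \ref{lemma plank} for $S_k=T_{2^k}$. For $\gamma>\theta$, choose $\beta'\in(\beta,\alpha)$ such that $\theta':=\frac{\beta'}{\alpha-\beta'}<\gamma$. For large $t$, let $n=2^k$ be the least power of two with $n^{\alpha-\beta'}\ge t$. Then \eqref{eq basic} yields
\[
C_Z\,e(y,t)\ \ge\ \frac{c_Y}{16\,k^4}\,n^{-\beta}-C_X\,n^{-\beta'}\ \ge\ n^{-\beta'}\ \ge\ 2^{-\beta'}\,t^{-\theta'},
\]
where the middle inequality holds for large $t$ because $\beta'>\beta$ and $k=\log_2n$.
\end{proof}

This contains \cite[Lemma 2.3]{EW}, which assumes $\beta<\frac\alpha2$ and has an upper limit in place of the limit.

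\section{Lipschitz Functions and Spaces of Low Complexity}\label{section lipschitz}

We work in the setting of \cite[Section 3]{EW}. The space $X$ embeds continuously into $C^0(Q)$ and satisfies the Monte-Carlo estimate
\begin{equation}\label{eq monte carlo}
\E\,\sup_{f\in B^X}\left[\frac1N\sum_{i=1}^Nf(\xi_i)-\int_Qf\d x\right]\le\frac{C_X}{\sqrt N}\qquad\text{for all }N\in\N,
\end{equation}
where the $\xi_i$ are independent and uniform in $Q$. The space $Y$ consists of the Lipschitz functions on $Q$, with norm $\sup|\phi|+\mathrm{Lip}(\phi)$. We compute Lipschitz constants in the $\ell^\infty$-norm, which gives the smallest unit ball among all $\ell^p$-norms.

A sample of $N$ points occupies at most half of a grid with $2N$ cells. This observation also underlies the no-free-lunch theorem \cite[Chapter 5]{SSBD}. Here it shows that some half of the grid is almost as good for integration as the sample itself.

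\begin{lemma}\label{lemma coloring}
For every $n\in\N$ there exists $h:Q\to\{-1,1\}$ such that $T_nf=\int_Qfh\d x$ satisfies
\[
\|T_n\|_{X^*}\le C_X\,n^{-d/2},\qquad \|T_n\|_{Y^*}\ge\frac1{8(d+1)}\,n^{-1},\qquad \|T_n\|_{L^1(Q)^*}=1.
\]
\end{lemma}

\begin{proof}
Divide $Q$ into $2N=(2n)^d$ cubic cells of side $\frac1{2n}$, and note that $N\ge n^d$. A \emph{half} is a union $S$ of $N$ cells. Let $h_S$ be $1$ on $S$ and $-1$ elsewhere. The third estimate holds for every $h_S$.

{\bf $X$-estimate.} Suppose that every half $S$ admits some $f_S\in B^X$ with $\int_Qf_S\,h_S\d x>C_X/\sqrt N$. Draw $\xi_1,\dots,\xi_N$, and then choose $S$ uniformly at random among the halves which contain all of these points.

Given $S$, each $\xi_i$ is uniform in $S$. Indeed, the joint law of $S$ and the cells of the $\xi_i$ is invariant under permutations of the cells, so all cells of $S$ are equally likely to contain $\xi_i$. Moreover, the choice of $S$ ignores the position of $\xi_i$ within its cell. Since $S$ has volume $\frac12$, it follows that
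\[
\E\left[\frac1N\sum_{i=1}^Nf_S(\xi_i)-\int_Qf_S\d x\right]=\E\left[2\int_Sf_S\d x-\int_Qf_S\d x\right]=\E\int_Qf_S\,h_S\d x>\frac{C_X}{\sqrt N}.
\]
This contradicts \eqref{eq monte carlo}. Hence the first estimate holds for $h=h_S$ with some half $S$.

{\bf $Y$-estimate.} Let $\delta(x)$ be the $\ell^\infty$-distance from $x$ to the union of the cell boundaries. The function $g=h\delta$ is $1$-Lipschitz on each cell and vanishes on the cell boundaries. It is therefore $1$-Lipschitz on $Q$, and $\|g\|_Y\le2$. Finally,
\[
T_ng=\int_Q\delta\d x=\int_0^{1/(4n)}(1-4ns)^d\d s=\frac1{4(d+1)\,n}.\qedhere
\]
\end{proof}

Signed bumps such as $g$ are a classical source of lower bounds and also appear in \cite{JWY}. The point of the lemma is that the signs can be obtained directly from \eqref{eq monte carlo}.

\begin{corollary}\label{corollary lipschitz}
Let $d\ge3$ and $Z=L^p(Q)$ with $1\le p\le\infty$. Then
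\[
\rho(t)\ge\frac12\,\big(16(d+1)\big)^{-\frac d{d-2}}\,(C_X\,t)^{-\frac2{d-2}}\qquad\text{for }t\ge\frac1{16(d+1)\,C_X}.
\]
Furthermore, there exists a $1$-Lipschitz function $\phi$ on $Q$ such that
\[
\lim_{t\to\infty}\Big(t^\gamma\inf_{\|f\|_X\le t}\|\phi-f\|_{L^p(Q)}\Big)=\infty\qquad\text{for all }\gamma>\frac2{d-2}.
\]
\end{corollary}

\begin{proof}
Apply Lemmas \ref{lemma width} and \ref{lemma point} with $\alpha=\frac d2$, $\beta=1$ and $Z=L^1(Q)$, and use $\|\cdot\|_{L^p(Q)}\ge\|\cdot\|_{L^1(Q)}$.
\end{proof}

The case $p=\infty$ gives \cite[Corollary 3.2]{EW}. Taking $p=2$ and squaring the norm gives \cite[Corollary 3.4]{EW}, with its threshold $\frac4{d-2}$.

\begin{example}
The hypothesis \eqref{eq monte carlo} is known for ReLU Barron space and for the function spaces of residual networks \cite{EMW}. For the tree-like spaces of networks with $L$ hidden layers, it holds with $C_X\le C_d\,2^L$ \cite{EWdeep}. In that case we obtain $\rho(t)\ge c_d\,(2^Lt)^{-2/(d-2)}$, which has the same dependence on $L$ and $t$ as the explicit expression in \cite[Corollary 3.6]{EW}.
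\end{example}

\section{Two-Layer Networks and Kernel Methods}\label{section kernel}

Let $Z=L^2(Q)$, and let $X=\H_K$ be the reproducing kernel Hilbert space of a measurable kernel with $K(x,x)\le\kappa$ on $Q$. We use only one property of $X$. If $(f_j)$ is an orthonormal basis of $X$, Parseval's identity for $K(x,\cdot)$ reads $\sum_jf_j(x)^2=K(x,x)$. Therefore
\begin{equation}\label{eq trace}
\sum_j\|f_j\|_{L^2(Q)}^2\le\kappa.
\end{equation}
In particular, only countably many terms are non-zero.

Let $\sigma:\R\to\R$ be Lipschitz and not a polynomial. This includes ReLU and all Lipschitz sigmoidal activations. Let $Y$ be the space of networks $\sum_{j=1}^\infty c_j\,\varphi_{w_j,b_j}$ with $\sum_j|c_j|<\infty$, where
\[
\varphi_{w,b}(x)=\frac{\sigma(w^Tx-b)}{1+|w|_{\ell^1}+|b|},
\]
normed by the infimum of $\sum_j|c_j|$ over all representations. The $\varphi_{w,b}$ are uniformly bounded on $Q$, so $Y$ embeds into $C^0(Q)$. It is complete because it is a quotient of an $\ell^1$-space. Its unit ball lies in the unit ball of Barron space $\B$ (see Appendix \ref{appendix}).

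We test against ridge functions with vanishing moments, which also feature in \cite{SX}. Instead of estimating their mutual inner products, we average over all of them by means of the Parseval identity for ridgelets \cite{Candes,Murata}, which is proved below.

\begin{lemma}\label{lemma ridge}
There exist $C,c>0$, depending only on $d$ and $\sigma$, with the following property. For every $n\in\N$ there exists $h\in L^2(Q)$ such that $T_nf=\int_Qfh\d x$ satisfies
\[
\|T_n\|_{X^*}\le C\sqrt\kappa\,n^{-d/2},\qquad \|T_n\|_{Y^*}\ge c\,n^{-3/2},\qquad \|T_n\|_{Z^*}=1.
\]
\end{lemma}

\begin{proof}
Since $\sigma$ is not a polynomial, its $d$-th distributional derivative is non-zero (compare \cite{LLPS}). Hence there exists $\psi\in C_c^\infty(\R)$ such that $\eta=\psi^{(d)}$ satisfies $\int\sigma\eta\ne0$. Normalize $\int\eta^2=1$, choose $r\ge1$ such that $\eta$ is supported in $[-r,r]$, and put $m=rn$. We take
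\[
h(x)=\sqrt{w_1}\;\eta(w^Tx-b)
\]
for a suitable $(w,b)$ in the following box $\Omega$ of volume $m^{d+1}$:
\[
(d+2)m\le w_1\le(d+3)m,\qquad 0\le w_2,\dots,w_d\le m,\qquad dm\le b\le(d+1)m.
\]

{\bf $Y$- and $Z$-estimates.} These hold for every $(w,b)\in\Omega$. On the face $x_1=0$ of $Q$ we have $w^Tx-b\le-m$, and on the face $x_1=1$ we have $w^Tx-b\ge m$. Thus $w^Tx-b$ sweeps out the whole support of $\eta$ as $x_1$ runs through $[0,1]$. Integrating in $x_1$ first, we find
\[
\int_Qh^2\d x=\int_\R\eta^2=1,\qquad T_n\varphi_{w,b}=\frac{\int_\R\sigma\eta}{\sqrt{w_1}\,\big(1+|w|_{\ell^1}+b\big)}.
\]
The denominator is at most $\sqrt{d+3}\,(3d+4)\,m^{3/2}$, and $\varphi_{w,b}\in B^Y$.

{\bf $X$-estimate.} For $f\in L^2(Q)$, set $Rf(w,b)=\int_Qf(x)\,\eta(w^Tx-b)\d x$. The Fourier transform of $b\mapsto Rf(w,b)$ is $s\mapsto\hat f(sw)\,\hat\eta(-s)$. Plancherel's theorem, applied first in $b$ and then in $w$, gives
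\[
\int_{\R^d}\int_\R|Rf|^2\d b\d w=\int_\R|\hat\eta(s)|^2\int_{\R^d}|\hat f(sw)|^2\d w\d s=C_\eta\,\|f\|_{L^2(Q)}^2,\qquad C_\eta=\int_\R\frac{|\hat\eta(s)|^2}{|s|^d}\d s.
\]
The constant $C_\eta$ is finite because $\hat\eta(s)=(2\pi is)^d\,\hat\psi(s)$. By \eqref{eq trace}, the function $\sum_j|Rf_j|^2$ has integral at most $C_\eta\kappa$. So it is at most $C_\eta\kappa\,m^{-d-1}$ at some point $(w,b)\in\Omega$, and for this point
\[
\|T_n\|_{X^*}^2=\sum_j|T_nf_j|^2=w_1\sum_j|Rf_j(w,b)|^2\le(d+3)\,C_\eta\,\kappa\,m^{-d}.\qedhere
\]
\end{proof}

\begin{corollary}\label{corollary kernel}
Let $d\ge4$. There exists $c=c(d,\sigma,\kappa)>0$ such that
\[
\sup_{\|\phi\|_\B\le1}\ \inf_{\|f\|_{\H_K}\le t}\|\phi-f\|_{L^2(Q)}\ge c\,t^{-\frac3{d-3}}\qquad\text{for }t\ge1.
\]
Furthermore, there exists $\phi$ with $\|\phi\|_\B\le1$ such that
\[
\lim_{t\to\infty}\Big(t^\gamma\inf_{\|f\|_{\H_K}\le t}\|\phi-f\|_{L^2(Q)}\Big)=\infty\qquad\text{for all }\gamma>\frac3{d-3}.
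\]
\end{corollary}

\begin{proof}
Apply Lemmas \ref{lemma width} and \ref{lemma point} with $\alpha=\frac d2$ and $\beta=\frac32$. As $\rho$ is non-increasing, the width estimate extends to all $t\ge1$ with a smaller constant.
\end{proof}

\begin{example}
The random feature kernels and neural tangent kernels of two-layer networks are bounded (see Appendix \ref{appendix}). Since $\frac3{d-3}<\frac4{d-7}$ for $d>7$, Corollary \ref{corollary kernel} contains \cite[Example 4.3]{EW}.
\end{example}

\section{Discussion}\label{section discussion}

Both applications rest on a function $h$ which oscillates at scale $1/n$. The approximating space correlates with $h$ only at the Monte-Carlo order $n^{-d/2}$, while the target space correlates with it at an order $n^{-\beta}$ with $\beta$ independent of $d$. We never construct $h$ explicitly. It is selected by averaging, over the halves of a grid in one case and over ridge parameters in the other.

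Smoother targets require no new argument. In Lemma \ref{lemma coloring}, replace $\delta$ by $n^{-r}\prod_j\chi(2nx_j)$, where $\chi\ge0$ is smooth, $1$-periodic, not identically zero, and vanishes near the integers. Then $g$ is bounded in $C^r(Q)$ and $T_ng$ is a fixed positive multiple of $n^{-r}$. For $r<\frac d2$, this yields the exponent $\frac{2r}{d-2r}$ of \cite{NY}, again with a limit.

We do not claim that the exponents are optimal for particular spaces. For ReLU Barron space and Lipschitz targets, sharper rates are found in \cite{YZ}. For ReLU activation, the exponent $\beta=\frac32$ in Lemma \ref{lemma ridge} corresponds to the known linear widths of order $N^{-3/(2d)}$ \cite{SX}.

\subsection{Open Problems}

Two questions raised in \cite{EW} are not addressed here.

\begin{enumerate}
\item Our targets are random series. One would like an explicit Lipschitz function with the property of Corollary \ref{corollary lipschitz} for a given network space.
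\item Inequality \eqref{eq basic} requires the error to be measured by a norm. It does not apply directly to losses such as the logistic loss.
\end{enumerate}

\appendix
\section{The Function Spaces in Brief}\label{appendix}

\subsection{Barron Space}

A Barron function has the form $f(x)=\int a\,\sigma(w^Tx+b)\d\pi$ for a probability measure $\pi$ on the parameters $(a,w,b)\in\R^{d+2}$. Its norm is the infimum of $\int|a|\,\omega(w,b)\d\pi$ over all such $\pi$. In \cite{EW}, the weight $\omega$ is $|w|_{\ell^q}+|b|$ for ReLU, $|w|_{\ell^q}+1$ for sigmoidal activation, and $|w|_{\ell^q}+|b|+1$ otherwise.

In each case $\omega\le1+|w|_{\ell^1}+|b|$. The network $\sum_jc_j\,\varphi_{w_j,b_j}$ is represented by the measure which gives mass $2^{-j}$ to the point
\[
\Big(\frac{2^jc_j}{1+|w_j|_{\ell^1}+|b_j|},\ w_j,\ -b_j\Big).
\]
Its Barron norm is therefore at most $\sum_j|c_j|$.

\subsection{Kernels}

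For a parameter distribution $\pi$, the random feature kernel and the neural tangent kernel have the diagonal values
\[
K_{RF}(x,x)=\int\sigma(w^Tx+b)^2\d\pi,\qquad K_{NT}(x,x)=K_{RF}(x,x)+\big(1+|x|^2\big)\int a^2\,\sigma'(w^Tx+b)^2\d\pi.
\]
Both are bounded on $Q$ if $\sigma$ is Lipschitz and $\pi$ has finite second moments. This covers the spherical and Gaussian parameter distributions considered in \cite{EW}.

\end{document}
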